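# A necessary and sufficient cooling condition for simulated annealing with quantum Gibbs samplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lindblad equation $\dot\rho_t=L_{\beta(t)}\rho_t$, where $L_\beta$ is a Gibbs sampler for an arbitrary Hamiltonian on $\mathbb C^N$ and the inverse temperature $\beta(t)$ increases to infinity. For classical chains, Hajek's theorem says exactly which schedules lead to the ground states. We prove its quantum counterpart: $\rho_t$ concentrates on the ground space from every initial state if and only if $\int_0^\infty e^{-d\beta(t)}dt=\infty$, where $d$ is an explicit depth defined by invariant subspaces. The result covers the Davies, Chen–Kastoryano–Gilyén and Ding–Li–Lin samplers with Metropolis-type weights, with or without an added coherent term. We also prove a two-sided Arrhenius law for every relaxation rate, and we identify the states that survive a faster cooling. Finally, for any o-minimal family of Lindblad generators, with no detailed balance, we show that the initial state is forgotten if and only if the spectral gap has a divergent time integral.

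**MSC Classification.** 81S22, 60J27, 90C27, 03C64.

## 1 Introduction

Simulated annealing minimizes an energy on a finite set by running a Metropolis chain whose inverse temperature $\beta(t)$ increases to infinity. Hajek [14] proved that the chain finds the global minima if and only if
$$\int_0^\infty e^{-d\beta(t)}dt=\infty, \tag{1.1}$$
where $d$ is the depth of the deepest local minimum that is not global. Holley and Stroock [15] showed that the spectral gap at fixed $\beta$ is of order $e^{-m\beta}$, for a related constant $m\ge d$. Criteria of the form (1.1) were later obtained for non-reversible chains [28, 27].

For a quantum Hamiltonian, the chain is replaced by a Lindblad generator that fixes the Gibbs state. The Davies generator [6] models a weak coupling to a heat bath. The samplers of [4, 8] can be implemented efficiently on a quantum computer. These dynamics have local minima of their own [3], so it is natural to ask which cooling schedules overcome them.

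The closest work on this question is by Frigerio [11], who proved convergence of annealing under quantum detailed balance by functional inequalities. Frigerio and Grillo [12] removed detailed balance. Convergence conditions for transverse-field annealing are given in [22, 16], and conditions for the relaxation of general time-dependent Lindblad equations in [7]. All these annealing and relaxation conditions are sufficient ones. To our knowledge, no quantum version of (1.1) was known.

One obstacle is the definition of the depth. If $H$ has simple spectrum, the Davies generator contains a classical chain [25]. For degenerate spectra, [1] compares its gap with that of a classical chain, but in an eigenbasis that depends on the generator, hence on the temperature. An energy barrier bounds the gap from below for stabilizer Hamiltonians [26], and bottlenecks bound the mixing time from below [13, 23]. The link between barriers and thermalization times is described in [13] as not fully rigorous. The effect of an added coherent term on the mixing time is posed as an open question in [8]; see [10, 20] for hypocoercive bounds.

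In this paper we prove (1.1) for arbitrary Hamiltonians and for all monotone schedules, including the critical ones. We also determine the low-temperature order of every relaxation rate. This identifies the barrier, and answers the question of [8] at low temperature. As in Hajek's theorem, the system is fixed and our constants depend on it.

The path decompositions of the classical proofs are not available here. We use the Kreiss matrix theorem instead. It gives, for each $\beta$, a well-conditioned basis in which $L_\beta$ is triangular and almost diagonal. We then choose this basis definably in $\beta$, which forces it to have bounded variation. Along a monotone schedule the changes of basis therefore have a finite total cost, however irregular the schedule is.

Several ingredients have precedents. Piecewise constant schedules, with a summable cost for each change of plateau, are used for Langevin diffusions in [2]. Bounded variation is obtained from semialgebraicity in the theory of stochastic games [21]. The asymptotic integration in Section 6 is in the spirit of Levinson [19]. Our exponents are analogous to the bar codes that govern the Arrhenius law for Witten Laplacians [18].

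Section 2 states the results and Section 3 gives examples. Section 4 treats a constant temperature, Section 5 piecewise constant schedules, and Section 6 general schedules. Two computations are left to the Appendix.

**Notations.** We write $\mathcal M_N$ for the complex $N\times N$ matrices, $n=N^2$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. A state is a density matrix. It is faithful if it is invertible.

The singular values of a linear map are $\mathrm{sv}_1\ge \mathrm{sv}_2\ge\cdots$. The *rates* $r_1\le\dots\le r_n$ of a generator are the negatives of the real parts of its eigenvalues, counted with algebraic multiplicity. A Lindblad generator has $r_1=0$, and $r_2$ is its spectral gap.

The relation $f\asymp g$ means $C^{-1}g\le f\le Cg$ for all large $\beta$. The constants $C$ may change from line to line. They never depend on $\beta$ or on the argument of a quadratic form. We set $\min\emptyset=\infty$ and $e^{-\infty\cdot\beta}=0$.

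## 2 Assumptions and main results

### 2.1 Assumptions

A *schedule* is a non-decreasing function $\beta:[0,\infty)\to[0,\infty)$ tending to infinity. It need not be continuous. Given a family of matrices $(L_\beta)_{\beta\ge0}$, we define
$$\dot\Phi_t=L_{\beta(t)}\Phi_t,\qquad \Phi_0=\mathrm{Id},\qquad \rho_t=\Phi_t\rho_0 .$$

We call the family *tame* if it is locally bounded and its entries are definable functions of $\beta$ in an o-minimal expansion of the real field. This allows all entries built from constants, algebraic operations, $\exp$, $\log$ and the Gaussian distribution function [24]. We use two facts from [9, Chapters 3 and 6].

- *Monotonicity.* A definable real function of $\beta$ is continuous and monotone for large $\beta$.
- *Definable choice.* A definable family of non-empty sets has a definable section.

Let $H\neq0$ be self-adjoint on $\mathbb C^N$, with smallest eigenvalue $0$. Let $P_E$ be its spectral projection at $E\in\mathbb R$, and put $P_{<\ell}=\sum_{E<\ell}P_E$ and $P_{\le\ell}=\sum_{E\le\ell}P_E$.

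Let $(A^a)$ be a finite family of self-adjoint matrices. For each difference $\nu$ of eigenvalues of $H$, put $A^a_\nu=\sum_EP_{E+\nu}A^aP_E$. Let $K$ be a self-adjoint matrix commuting with $H$, for instance $0$ or $H$. The samplers we consider are
$$L_\beta\rho=-i[K,\rho]+\sum_{a,\nu,\nu'}\alpha_{\nu\nu'}\left(A^a_\nu\rho A^{a\dagger}_{\nu'}-\frac{A^{a\dagger}_{\nu'}A^a_\nu\,\rho}{1+e^{\beta(\nu-\nu')/2}}-\frac{\rho\,A^{a\dagger}_{\nu'}A^a_\nu}{1+e^{\beta(\nu'-\nu)/2}}\right). \tag{2.1}$$
The matrix $\alpha=\alpha(\beta)$ is positive semidefinite and satisfies
$$\alpha_{\nu\nu'}=e^{-\beta(\nu+\nu')/2}\alpha_{-\nu',-\nu},\qquad \alpha_{\nu\nu}\asymp e^{-\beta\max(\nu,0)}. \tag{$\mathcal H_\alpha$}$$
The first condition is the Kubo–Martin–Schwinger (KMS) detailed balance condition. The second says that the weights are of Metropolis type.

The map (2.1) differs from the usual dissipator with coefficients $\alpha$ by a commutator with a self-adjoint matrix. It is therefore a Lindblad generator. No irreducibility is assumed.

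### 2.2 Main results

A *well* is a non-zero orthogonal projection $Q$ commuting with $H$ and $K$. Its bottom and its exit level are
$$h(Q)=\min\{E:QP_E\ne0\},\qquad k(Q)=\min\{\max(E,E'):P_{E'}[A^a,Q]P_E\neq0\text{ for some }a\}.$$
The two critical depths are the following maxima over wells:
$$d=\max\{k(Q)-h(Q):QP_0=0\},\qquad m=\max\{k(Q)-h(Q):QP_0\ne P_0\}.$$
They satisfy $0\le d\le m\le\infty$.

**Theorem 2.1.** *Let $(L_\beta)$ be a tame family of the form (2.1) satisfying $(\mathcal H_\alpha)$, and let $\beta(\cdot)$ be a schedule.*

*(a) We have $\operatorname{Tr}(P_0\rho_t)\to1$ for every initial state if and only if*
$$\int_0^\infty e^{-d\beta(t)}dt=\infty .$$
*If the integral is finite, then $\limsup_{t}\operatorname{Tr}(P_0\rho_t)<1$ for every faithful initial state.*

*(b) We have $\rho_t\to P_0/\operatorname{Tr}P_0$ for every initial state if and only if*
$$\int_0^\infty e^{-m\beta(t)}dt=\infty .$$

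For $\beta(t)=c^{-1}\log(1+t)$, the two conditions read $c\ge d$ and $c\ge m$.

To describe the whole spectrum, we extend $h$ and $k$ to the spaces
$$V_{\omega,\mu}=\{X\in\mathcal M_N:[H,X]=\omega X,\ [K,X]=\mu X\},$$
whose direct sum is $\mathcal M_N$. For $X\in V_{\omega,\mu}$, put
$$h(X)=\min\{E+\tfrac\omega2:XP_E\ne0\},$$
$$k(X)=\min\{\max(E+\tfrac\omega2,E'-\tfrac\omega2):P_{E'}[A^a,X]P_E\ne0\text{ for some }a\}.$$
If $P_{E'}[A^a,X]P_E\ne0$, then $XP_E\neq0$ or $P_{E'}X=XP_{E'-\omega}\ne0$. Hence $k\ge h$.

The sets $\{h\ge x\}$ and $\{k\ge x\}$ form two chains of subspaces of $V_{\omega,\mu}$. Any two chains of subspaces have a common adapted basis. So each $V_{\omega,\mu}$ has a basis in which
$$h\Big(\sum c_jX_j\Big)=\min_{c_j\ne0}h(X_j),\qquad k\Big(\sum c_jX_j\Big)=\min_{c_j\ne0}k(X_j). \tag{2.2}$$
We collect these bases into a basis $X_1,\dots,X_n$ of $\mathcal M_N$. We put $h_j=h(X_j)$, $k_j=k(X_j)$ and $m_j=k_j-h_j$, and we number the basis so that $m_1\ge\dots\ge m_n$.

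For $X_j\in V_{\omega,\mu}$, let $Z_j=X_jP_{h_j-\omega/2}$ be its block of lowest energy. The $Z_j$ are linearly independent. Indeed, they are orthogonal for different triples $(\omega,\mu,h_j)$, and (2.2) applies within each triple.

**Theorem 2.2.** *Under the assumptions of Theorem 2.1, the following hold.*

*(a) The rates of $L_\beta$ satisfy $r_j(\beta)\asymp e^{-m_j\beta}$ for $1\le j\le n$. In particular, the spectral gap satisfies $r_2(\beta)\asymp e^{-m\beta}$.*

*(b) For every schedule, every limit point of $\Phi_t$ as $t\to\infty$ has range*
$$\operatorname{span}\Big\{Z_j:\int_0^\infty e^{-m_j\beta(t)}dt<\infty\Big\}.$$
*If $K=0$, then $\Phi_t$ converges.*

**Remark.** Let $G_\ell$ be the smallest subspace that contains the ground space and is invariant under $H$, $K$ and all $P_{\le\ell}A^aP_{\le\ell}$. The wells with $QP_0=0$ and $k(Q)>\ell$ are the non-zero projections whose kernel is such an invariant subspace. Hence $d$ is the least $x\ge0$ such that $\operatorname{ran}P_E\subset G_{E+x}$ for every $E$. In particular, $d$ can be computed by linear algebra.

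### 2.3 The case without detailed balance

The time-dependent part of the proof uses neither positivity nor detailed balance.

**Theorem 2.3.** *Let $(L_\beta)$ be a tame family of $n\times n$ matrices with $\sup_{\beta,t\ge0}\|e^{tL_\beta}\|<\infty$. There are subspaces $\mathcal F_0\subset\dots\subset\mathcal F_n$, with $\dim\mathcal F_j=j$, that have the following property. Given a schedule, let $p$ be the number of indices $j$ with $\int_0^\infty r_j(\beta(t))dt<\infty$.*

*(a) The family $(\Phi_t)$ is bounded, and all its limit points as $t\to\infty$ have range $\mathcal F_p$. If the eigenvalues of the $L_\beta$ are real, then $\Phi_t$ converges.*

*(b) For $j>p$, we have $\log\mathrm{sv}_j(\Phi_t)\sim-\int_0^tr_j(\beta(u))du$ as $t\to\infty$.*

**Corollary 2.4.** *Let $(L_\beta)$ be any tame family of Lindblad generators on $\mathbb C^N$, with $N\ge2$.*

*(a) A schedule satisfies $\|\rho_t-\rho_t'\|_1\to0$ for all pairs of initial states if and only if $\int_0^\infty r_2(\beta(t))dt=\infty$. In that case*
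$$\sup_{\rho_0,\rho_0'}\|\rho_t-\rho'_t\|_1=\exp\Big(-(1+o(1))\int_0^tr_2(\beta(u))du\Big),$$
*and $\rho_t$ converges to the limit, as $\beta\to\infty$, of the stationary state of $L_\beta$.*

*(b) For each orthogonal projection $P\ne I$ there is an index $j$, independent of the schedule, such that $\operatorname{Tr}(P\rho_t)\to1$ for all initial states if and only if $\int_0^\infty r_j(\beta(t))dt=\infty$. If this integral is finite, then $\limsup_t\operatorname{Tr}(P\rho_t)<1$ for every faithful initial state.*

## 3 Application to annealing algorithms

### 3.1 Choices for $\alpha$

The following tame choices satisfy $(\mathcal H_\alpha)$.

- The Davies generator has $\alpha$ diagonal, with $\alpha_{\nu\nu}=\min(1,e^{-\beta\nu})$ or $\alpha_{\nu\nu}=(1+e^{\beta\nu})^{-1}$.
- The Metropolis sampler of [4] has $\alpha_{\nu\nu'}=e^{-\beta^2(\nu-\nu')^2/8}\,g(\beta(\nu+\nu')/2)$. Here $g(x)=\mathsf N(-x-\frac12)+e^{-x}\mathsf N(x-\frac12)$, and $\mathsf N$ is the standard Gaussian distribution function.
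- The Metropolis sampler of [8], with a frequency cutoff above $\|H\|$, has $\alpha_{\nu\nu'}=f(\nu)f(\nu')$, where $f(\nu)=\exp(-(\beta\nu+\sqrt{1+\beta^2\nu^2})/4)$.

All these samplers have the same critical depths, since $d$ and $m$ depend only on $H$, $K$ and the $A^a$.

### 3.2 Classical and dark wells

Suppose that the joint spectrum of $(H,K)$ is simple. Then a well is a set of eigenvectors, and $d$ and $m$ are the constants of [14] and [15] for the graph of non-zero entries of the $A^a$.

In general this graph does not determine the depth. Take an orthonormal basis $g,u,v,w$ with energies $0,1,1,1+\delta$, where $\delta>0$. Take $K=0$ and a single coupling
$$A=|g\rangle\langle u|+|g\rangle\langle v|+|w\rangle\langle u|+\text{adjoint}.$$
Every excited vertex has a downhill edge. However, $A(u-v)=w$, so the line spanned by $u-v$ is a well with bottom $1$ and exit level $1+\delta$.

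No well is deeper, because $H$ and $A$ have no non-trivial common invariant subspace. Thus $d=m=\delta$. With $K=|u\rangle\langle u|$, this line is no longer a well and $d=m=0$. The coherent term thus raises the gap from order $e^{-\delta\beta}$ to order $1$.

### 3.3 Annealing with a transverse field

Let $H_\varepsilon=H_0-\varepsilon\sum_i\sigma_i^x$, where $H_0$ is diagonal with simple spectrum. Consider $-i[H_\varepsilon,\cdot]$ plus the Davies dissipator of $H_\varepsilon$ at a fixed temperature, with couplings $\sigma^z_i$ and weight $\gamma(\nu)=(1+e^{\nu})^{-1}$. This family is tame in the parameter $1/\varepsilon$, because spectral projections are semialgebraic.

For small $\varepsilon$, the populations of the eigenvectors $\psi_x$ follow a reversible chain with jump rates $\gamma(E_y-E_x)\sum_i|\langle\psi_y|\sigma_i^z|\psi_x\rangle|^2$. By first-order perturbation theory, these are $O(\varepsilon^2)$, and of exact order $\varepsilon^2$ when $x$ and $y$ differ in one spin. This gives $N-1$ rates of order $\varepsilon^2$.

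As $\varepsilon\to0$, the dissipator tends to a pure dephasing, and the limiting generator has only $N$ vanishing rates. Hence the gap is of order $\varepsilon^2$. By Corollary 2.4, a field $\varepsilon(t)\downarrow0$ leads from every initial state to the Gibbs state of $H_0$ if and only if $\int_0^\infty\varepsilon(t)^2dt=\infty$.

### 3.4 Tameness cannot be dropped

On a qubit, let $L_\beta\rho=\sigma_\beta\rho\sigma_\beta-\rho$ with $\sigma_\beta=\cos\beta\,\sigma^x+\sin\beta\,\sigma^y$. Then $r_2\equiv0$. For $\beta(t)=t$, the Bloch vector in the rotating frame solves $\dot x=y$, $\dot y=-x-2y$, $\dot z=-2z$. So the initial state is forgotten exponentially fast.

## 4 Lindblad equation with constant temperature

### 4.1 A triangular form

We use the following form of the Kreiss matrix theorem [17, Section 2.3].

**Lemma 4.1.** *Consider a set of $n\times n$ matrices $L$ for which $\|e^{tL}\|$ is bounded uniformly in $L$ and $t\ge0$. Let $0<\eta\le1/n$. There is a constant $C$ such that each $L$ in the set admits a matrix $S$, with $\|S\|+\|S^{-1}\|\le C$, for which $B=SLS^{-1}$ is upper triangular and*
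$$\operatorname{Re}b_{jj}=-r_j,\qquad |b_{jl}|\le\eta\, r_j\quad(j<l).$$

The cited theorem has some uniform constant in place of $\eta$. Conjugating by $\operatorname{diag}(\epsilon^{-1},\dots,\epsilon^{-n})$ multiplies $b_{jl}$ by $\epsilon^{l-j}$, which gives the statement above.

Since $r_j\le r_l$ for $j<l$, we obtain
$$\sum_{j<l}|b_{jl}||y_j||y_l|\le\frac{\eta n}2\sum_jr_j|y_j|^2,\qquad \operatorname{Re}\langle y,By\rangle\le-\frac12\sum_jr_j|y_j|^2 . \tag{4.1}$$
Setting the first $j-1$ rows of $e^{tB}$ to zero leaves the exponential of the lower right block of $B$. By (4.1), it has norm at most $e^{-tr_j/2}$. Therefore
$$\mathrm{sv}_j(e^{tL})\le Ce^{-tr_j/2}. \tag{4.2}$$
If $L$ generates a contraction semigroup on a Hilbert space, this constant depends only on $n$.

### 4.2 The Dirichlet form

In the rest of this section, $L_\beta$ is given by (2.1) and satisfies $(\mathcal H_\alpha)$. Put
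$$\Gamma X=e^{-\beta H/2}Xe^{-\beta H/2},\qquad \langle Y,X\rangle_\beta=\operatorname{Tr}(Y^\dagger\Gamma X),\qquad \mathcal J=[K,\cdot].$$
For this inner product, $\mathcal J$ is self-adjoint and the spaces $V_{\omega,\mu}$ are orthogonal. By Lemma A.1,
$$\mathcal G:=\Gamma^{-1}L_\beta\Gamma=-\mathcal D-i\mathcal J,$$
where $\mathcal D$ is the self-adjoint operator defined by
$$\langle Y,\mathcal DX\rangle_\beta=\sum_{a,\nu,\nu'}\kappa_{\nu\nu'}\langle[A^a_{\nu'},Y],[A^a_\nu,X]\rangle_\beta,\qquad \kappa_{\nu\nu'}=\frac{\alpha_{\nu\nu'}}{e^{-\beta\nu/2}+e^{-\beta\nu'/2}} . \tag{4.3}$$
In particular $\mathcal GI=0$, so the Gibbs state is stationary.

We write $\mathcal E(X)=\langle X,\mathcal DX\rangle_\beta$ and $\bar{\mathcal E}(X)=\sum_\mu\mathcal E(X_\mu)$, where the $X_\mu$ are the components of $X$ in the eigenspaces of $\mathcal J$.

**Lemma 4.2.** *For large $\beta$ we have $0\le\mathcal E\le n\bar{\mathcal E}$. Moreover, for $X=\sum c_jX_j$,*
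$$\|X\|_\beta^2\asymp\sum_j|c_j|^2e^{-\beta h_j},\qquad \bar{\mathcal E}(X)\asymp\sum_j|c_j|^2e^{-\beta k_j}.$$

*Proof.* Since $\alpha$ is positive semidefinite,
$$|\kappa_{\nu\nu'}|\le\frac{\sqrt{\kappa_{\nu\nu}\kappa_{\nu'\nu'}}}{\cosh(\beta(\nu-\nu')/4)} .$$
There are finitely many frequencies. So the Cauchy–Schwarz inequality shows that the terms $\nu\ne\nu'$ in (4.3) are negligible compared with the diagonal terms as $\beta\to\infty$. Also $\kappa_{\nu\nu}\asymp e^{-\beta|\nu|/2}$. Hence
$$\mathcal E(X)\asymp\sum_{a,\nu}e^{-\beta|\nu|/2}\|[A^a_\nu,X]\|^2_\beta. \tag{4.4}$$
This gives $\mathcal E\ge0$, and then $\mathcal E\le n\bar{\mathcal E}$ by Cauchy–Schwarz.

The map $[A^a_\nu,\cdot]$ shifts $\omega$ by $\nu$. So the right side of (4.4) is additive over components with different $\omega$, and it suffices to treat $X\in V_{\omega,\mu}$.

For such $X$, the block $P_{E'}[A^a_\nu,X]P_E$ vanishes unless $\nu=E'-E-\omega$. In that case it equals $P_{E'}[A^a,X]P_E$. Thus
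$$\|X\|^2_\beta=\sum_Ee^{-\beta(E+\omega/2)}\|XP_E\|_2^2,\qquad \mathcal E(X)\asymp\sum_{a,E,E'}e^{-\beta\max(E+\omega/2,\,E'-\omega/2)}\|P_{E'}[A^a,X]P_E\|_2^2 .$$

Each sum has the form $\sum_xe^{-\beta x}|T_xX|^2$, with finitely many levels $x$ and linear maps $T_x$ independent of $\beta$. Up to a constant factor, we may replace $|T_xX|^2$ by $\sum_{x'\le x}|T_{x'}X|^2$. By (2.2), this quadratic form has the same kernel as $\sum_{h_j\le x}|c_j|^2$ in the first case, and as $\sum_{k_j\le x}|c_j|^2$ in the second. Non-negative quadratic forms with the same kernel are equivalent. Summing over $x$ proves the lemma. ∎

Since $k_j\ge h_j$, the lemma shows that $\mathcal D$ and $\mathcal G$ are bounded for $\|\cdot\|_\beta$, uniformly for large $\beta$.

**Lemma 4.3.** *For large $\beta$ and all $t\ge0$,*
$$\|e^{t\mathcal G}X-e^{-it\mathcal J}X\|_\beta^2\le nt\,\bar{\mathcal E}(X).$$

*Proof.* Let $x=e^{-it\mathcal J}X$ and $z=e^{t\mathcal G}X-x$. Then $\dot z=-\mathcal D(z+x)-i\mathcal Jz$, so
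$$\frac d{dt}\|z\|^2_\beta\le-2\mathcal E(z)+2\sqrt{\mathcal E(z)\mathcal E(x)}\le\mathcal E(x)\le n\bar{\mathcal E}(x)=n\bar{\mathcal E}(X).\qquad∎$$

### 4.3 The Arrhenius law

**Proposition 4.4.** *We have $r_j(\beta)\asymp e^{-m_j\beta}$ for every $j$.*

*Proof.* The maps $L_\beta$ and $\mathcal G$ have the same rates. All norms in this proof refer to $\langle\cdot,\cdot\rangle_\beta$.

*Upper bound.* On the span of $X_1,\dots,X_j$, Lemma 4.2 gives $\bar{\mathcal E}(X)\le Ce^{-m_j\beta}\|X\|_\beta^2$. By Lemma 4.3, we have $\mathrm{sv}_j(e^{t\mathcal G})\ge1/2$ whenever $te^{-m_j\beta}$ is smaller than some positive constant. Since $e^{t\mathcal G}$ is a contraction, (4.2) gives $r_j\le Ce^{-m_j\beta}$.

*Lower bound.* Schur's theorem gives a $\mathcal G$-invariant subspace $U$ of dimension $j$ on which $\mathcal G$ has rates $r_1,\dots,r_j$. The compression of $\mathcal D$ to $U$ is non-negative and has trace $r_1+\dots+r_j$. Hence, for $X\in U$,
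$$\mathcal E(X)\le jr_j\|X\|_\beta^2,\qquad \|\mathcal DX\|_\beta^2\le Cr_j\|X\|^2_\beta .$$
For $l\le n$ we have the identity
$$(-i\mathcal J)^lX=\mathcal G^lX+\sum_{q=0}^{l-1}(-i\mathcal J)^{l-1-q}\,\mathcal D\,\mathcal G^qX .$$
The vectors $\mathcal G^qX$ belong to $U$ and have norm at most $C\|X\|_\beta$. It follows that $\mathcal E(\mathcal J^lX)\le Cr_j\|X\|_\beta^2$.

The spectral projections of $\mathcal J$ are polynomials in $\mathcal J$ that do not depend on $\beta$. Therefore $\bar{\mathcal E}(X)\le Cr_j\|X\|^2_\beta$ on $U$.

Finally, $U$ contains a non-zero element $X$ of the span of $X_j,\dots,X_n$. For this element, Lemma 4.2 gives $\bar{\mathcal E}(X)\ge C^{-1}e^{-m_j\beta}\|X\|_\beta^2$. ∎

**Proposition 4.5.** *We have $m_1=\infty$, $m_2=m$ and $d=\max\{m_j:h_j>0\}$.*

*Proof.* We have $h(I)=0$ and $k(I)=\infty$. So by (2.2), some index has $h_j=0$ and $m_j=\infty$. We shall also use the following reformulation: if $X$ commutes with $H$, then $k(X)\ge\ell$ if and only if $X$ commutes with all $P_{<\ell}A^aP_{<\ell}$.

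*The formula for $d$.* Let $Q$ be a well with $QP_0=0$. By (2.2), some index satisfies $h_j=h(Q)>0$ and $k_j\ge k(Q)$. This proves $d\le\max\{m_j:h_j>0\}$.

Conversely, let $X\in V_{\omega,\mu}$ with $k(X)>h(X)>0$. Taking adjoints preserves $h$ and $k$, so we may assume $\omega\ge0$. Put $\ell=k(X)+\omega/2$ and
$$Y=P_{<\ell}X=XP_{<\ell-\omega}\neq0 .$$
The range of $Y$ is invariant under $H$ and $K$. The projection $Q$ on this range is therefore a well, and $h(Q)=h(X)+\omega/2>0$.

By the definition of $k(X)$, we have $P_{<\ell}[A^a,X]P_{<\ell-\omega}=0$. This can be written
$$P_{<\ell}A^aP_{<\ell}\,Y=YA^aP_{<\ell-\omega}.$$
So the range of $Y$ is invariant under the self-adjoint matrices $P_{<\ell}A^aP_{<\ell}$, and $k(Q)\ge\ell$. Hence $d\ge k(Q)-h(Q)\ge k(X)-h(X)$.

*The inequality $m_2\ge m$.* The first two paragraphs give two distinct indices with exponents $\infty$ and $d$, so $m_2\ge d$. It remains to consider a well with $0\ne QP_0\ne P_0$.

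Both $I$ and $Q$ lie in the span of the $X_j$ with $k_j\ge k(Q)$. Their ground blocks $P_0$ and $QP_0$ are linearly independent. So at least two of these $X_j$ have $h_j=0$, and $m_2\ge k(Q)=k(Q)-h(Q)$.

*The inequality $m_2\le m$.* If $h_1>0$ or $h_2>0$, then $m_2\le d\le m$. Otherwise $X_1$ and $X_2$ commute with $H$. Since $Z_1$ and $Z_2$ are independent, one of $X_1,X_2$, say $X\in V_{0,\mu}$, satisfies $XP_0\notin\mathbb CP_0$.

We choose a self-adjoint $Y\in V_{0,0}$ with $YP_0\notin\mathbb CP_0$. If $\mu=0$, one of $X+X^\dagger$ and $i(X-X^\dagger)$ will do. If $\mu\ne0$, then $XP_0$ is non-zero and nilpotent, and we take $Y=X^\dagger X$.

In both cases $Y$ commutes with all $P_{<m_2}A^aP_{<m_2}$. A suitable spectral projection $Q$ of $Y$ is then a well with $0\neq QP_0\ne P_0$ and $k(Q)\ge m_2$. Hence $m\ge m_2$. ∎

Propositions 4.4 and 4.5 prove Theorem 2.2(a).

## 5 Plateau case

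In this section $(L_\beta)$ is as in Theorem 2.3.

**Lemma 5.1.** *Let $0<\eta\le1/n$. The matrices $S_\beta$ of Lemma 4.1 can be chosen so that, on some half-line $[\beta_0,\infty)$, both $L_\beta$ and $S_\beta$ are continuous and $S_\beta$ has finite total variation. In particular, $S_\beta$ tends to an invertible matrix $S_\infty$. The ratios $r_l/r_j$ have limits in $[0,\infty]$, unless $r_j$ is eventually zero.*

*Proof.* The set of pairs $(\beta,S)$ satisfying the conclusion of Lemma 4.1 is definable, and its fibres are non-empty. Take a definable section $S_\beta$. The real and imaginary parts of its entries are bounded, and are eventually continuous and monotone. So they have finite variation on a half-line. The limit is invertible because $S_\beta^{-1}$ is bounded.

The rates are definable, as they are read on the diagonal of $B_\beta=S_\beta L_\beta S_\beta^{-1}$. Their ratios are therefore eventually monotone. ∎

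For $s\le t$, put $\Psi_{t,s}=S_\infty\Phi_t\Phi_s^{-1}S_\infty^{-1}$. Suppose that on $[s,t]$ the schedule takes the successive values $\beta_1\le\dots\le\beta_M$, for durations $t_1,\dots,t_M$, with $\beta_1\ge\beta(s)\ge\beta_0$. Then
$$\Psi_{t,s}=(I+\Delta_M)e^{t_MB_{\beta_M}}\cdots(I+\Delta_1)e^{t_1B_{\beta_1}}(I+\Delta_0). \tag{5.1}$$
Here $I+\Delta_0=S_{\beta_1}S_\infty^{-1}$ and $I+\Delta_q=S_{\beta_{q+1}}S_{\beta_q}^{-1}$, with $\beta_{M+1}=\infty$.

Because the $\beta_q$ are non-decreasing, Lemma 5.1 gives
$$\sum_{q=0}^M\|\Delta_q\|\le v(\beta(s)). \tag{5.2}$$
The function $v(\beta)$ is a constant times the variation of $S$ on $[\beta,\infty)$, so it tends to $0$. The bound does not depend on the number of plateaux or on their lengths.

Below, $\int_s^tr_j$ stands for $\int_s^tr_j(\beta(u))du$.

**Proposition 5.2.** *Let $0\le p\le n$. Let $D_{t,s}$ be the $p\times p$ diagonal unitary matrix with entries $\exp(i\int_s^t\operatorname{Im}b_{jj}(\beta(u))du)$. For a schedule as above,*
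$$\|\Psi_{t,s}-D_{t,s}\oplus0\|\le e^{v(\beta(s))}-1+C\int_s^tr_p+\exp\Big(-\frac12\int_s^tr_{p+1}\Big).$$
*The integral of $r_p$ is omitted if $p=0$, and the last term is omitted if $p=n$.*

*Proof.* By (4.1), the exponentials in (5.1) are contractions. Expanding the product and using (5.2), we see that deleting all the $\Delta_q$ changes it by at most $e^{v(\beta(s))}-1$.

Next, replace the first $p$ rows of $B_\beta$ by those of $\operatorname{diag}(i\operatorname{Im}b_{jj})$. This changes $B_\beta$ by at most $Cr_p(\beta)$, and the new matrix still generates contractions. By Duhamel's formula, the product changes by at most $C\int_s^tr_p$.

The resulting product is block diagonal. Its first block is $D_{t,s}$. By (4.1), its second block has norm at most $\exp(-\frac12\int_s^tr_{p+1})$. ∎

**Proposition 5.3.** *Suppose that $r_j$ is eventually positive. Let $\vartheta>0$ differ from all the limits $\lambda_l=\lim_{\beta\to\infty}r_l/r_j$, and let $q$ be the number of $l$ with $\lambda_l<\vartheta$. If $\eta$ is small enough and $\beta(s)$ is large enough, then for every schedule as above,*
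$$\mathrm{sv}_q(\Psi_{t,s})\ge\tfrac12e^{-\vartheta\int_s^tr_j},\qquad \mathrm{sv}_{q+1}(\Psi_{t,s})\le2e^{-\vartheta\int_s^tr_j}.$$
*The first bound is omitted if $q=0$, and the second if $q=n$.*

*Proof.* There is $\delta\in(0,1)$ such that, for large $\beta$,
$$\vartheta r_j-r_l\ge\delta r_l\quad(l\le q),\qquad r_l-\vartheta r_j\ge\delta r_l\quad(l>q).$$
Take $\eta=\delta/(2n)$, and take $\beta(s)$ so large that these inequalities hold and $v(\beta(s))\le1/10$. For $0\le\tau\le1/2$, put
$$\psi_\tau(y)=\sum_{l\le q}|y_l|^2-\sum_{l>q}|y_l|^2+\tau|y|^2 .$$

Along a solution of $\dot y=B_\beta y$, the first inequality in (4.1) gives
$$\frac{d}{du}\psi_\tau(y)+2\vartheta r_j\psi_\tau(y)\ge\Big(\delta-\frac{3\eta n}2\Big)\sum_lr_l|y_l|^2\ge0 .$$
If $\|\Delta\|=\epsilon\le1/10$, then
$$\psi_{\tau+5\epsilon}((I+\Delta)y)-\psi_\tau(y)\ge\Big(5\epsilon(1-\epsilon)^2-\tfrac32(2\epsilon+\epsilon^2)\Big)|y|^2\ge0 .$$

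Apply these two inequalities alternately to the factors in (5.1), starting from $\tau=0$. By (5.2), $\tau$ never exceeds $1/2$. We obtain
$$\psi_{1/2}(\Psi_{t,s}y)\ge e^{-2\vartheta\int_s^tr_j}\,\psi_0(y).$$
Taking $y\in\mathbb C^q\oplus0$ gives the first bound. Taking $y$ with $\Psi_{t,s}y\in0\oplus\mathbb C^{n-q}$ gives the second. ∎

## 6 General schedules

Let $\beta(\cdot)$ be non-decreasing on $[s,t]$, with $\beta(s)\ge\beta_0$. The step functions $\max(\beta(s),\lfloor M\beta(\cdot)\rfloor/M)$ are non-decreasing and converge uniformly to $\beta(\cdot)$ as $M\to\infty$.

The matrices $L_\beta$ and $B_\beta$ are uniformly continuous on $[\beta(s),\beta(t)]$. By Duhamel's formula the propagators converge, and the integrals in Section 5 converge as well. Propositions 5.2 and 5.3 therefore hold for every schedule.

### 6.1 Proof of Theorem 2.3

*(a)* Take $\eta=1/n$ and define $\mathcal F_j=S_\infty^{-1}(\mathbb C^j\oplus0)$. Proposition 5.2, applied with $0$ in place of $p$, shows that $(\Phi_t)$ is bounded.

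Fix $s_0$ with $\beta(s_0)\ge\beta_0$, and put
$$\Pi=I_p\oplus0,\qquad U_t=D_{t,s_0}\oplus I_{n-p},\qquad Y_t=U_t^{-1}S_\infty\Phi_t .$$
The matrices $Y_t$ are invertible and bounded, and $Y_tY_s^{-1}=U_t^{-1}\Psi_{t,s}U_s$. By the definition of $p$, Proposition 5.2 gives
$$\limsup_{t\to\infty}\|Y_tY_s^{-1}-\Pi\|\le\epsilon(s):=e^{v(\beta(s))}-1+C\int_s^\infty r_p,$$
and $\epsilon(s)\to0$ as $s\to\infty$.

Thus $\limsup_t\|Y_t-\Pi Y_s\|\le C\epsilon(s)$. So $Y_t$ converges, and its limit satisfies $Y_\infty=\Pi Y_\infty$. For large $s$ we have $\|Y_\infty Y_s^{-1}-\Pi\|<1$, so $Y_\infty$ has rank at least $p$. Its range is therefore $\mathbb C^p\oplus0$.

We conclude from $\Phi_t=S_\infty^{-1}U_tY_\infty+o(1)$, noting that $U_t=I$ when the eigenvalues are real.

*(b)* For $j>p$, the rate $r_j$ is eventually positive. For fixed $s$, the singular values of $\Phi_t$ and $\Psi_{t,s}$ agree up to constant factors. In Proposition 5.3 we have $\lambda_j=1$. Hence $q\ge j$ if $\vartheta>1$, and $q+1\le j$ if $\vartheta<1$. Letting $\vartheta$ tend to $1$ from each side proves the claim. ∎

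### 6.2 Proof of Corollary 2.4

Quantum channels are contractions for the trace norm, so Theorem 2.3 applies.

*(a)* The traceless matrices form an invariant subspace, spanned by differences of states. On it the rates are $r_2,\dots,r_n$. Theorem 2.3, applied to this restriction, gives both the criterion and the speed.

If the integral diverges, then $p=1$. Every limit point of $\rho_t$ is then an element of trace one of the line $\mathcal F_1$. For large $\beta$ we have $r_2>0$, so the stationary state is unique and is proportional to $S_\beta^{-1}e_1$, where $e_1$ is the first coordinate vector. Its limit points also lie in $\mathcal F_1$ and have trace one. There is only one such element.

*(b)* Let $j$ be the first index such that $\mathcal F_j\not\subset P\mathcal M_NP$. We have $\operatorname{Tr}(P\rho_t)\to1$ for all initial states if and only if every limit point $T$ of $\Phi_t$ maps states into $P\mathcal M_NP$. States span $\mathcal M_N$. So this condition is equivalent to $\mathcal F_p\subset P\mathcal M_NP$, that is, to $p<j$.

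If $p\ge j$, then $T^*(I-P)$ is non-negative and non-zero for every limit point $T$. Thus $\operatorname{Tr}((I-P)T\rho_0)>0$ when $\rho_0$ is faithful. The set of limit points is compact, which gives the last claim. ∎

### 6.3 Proof of Theorem 2.2(b)

By Proposition 4.4, $p$ is the number of indices with $\int_0^\infty e^{-m_j\beta(t)}dt<\infty$. If $K=0$, then $\mathcal G$ is self-adjoint, so the eigenvalues are real and $\Phi_t$ converges.

The $Z_j$ are linearly independent and $\dim\mathcal F_p=p$. It therefore suffices to prove that $Z_j\in\mathcal F_p$ for $j\le p$. We may assume $p<n$, and then $m_{p+1}<m_p$.

Choose $c$ with $m_{p+1}<c<m_p$, and put $\theta=e^{c\beta}$. Then $\theta r_p\to0$ and $\theta r_{p+1}\to\infty$ as $\beta\to\infty$. Apply Proposition 5.2 to a single plateau of length $\theta$. It shows that every limit point $T$ of the channels $e^{\theta L_\beta}$ has its range in $\mathcal F_p$.

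Let $j\le p$, with $X_j\in V_{\omega,\mu}$. Put $E=h_j-\omega/2$ and $E'=h_j+\omega/2$, so that $Z_j=P_{E'}X_jP_E$. Choose a sequence $\beta\to\infty$ along which $e^{\theta L_\beta}\to T$ and $e^{-i\mu\theta}\to\zeta$. By Lemmas 4.2 and 4.3,
$$\|e^{\theta\mathcal G}X_j-e^{-i\mu\theta}X_j\|_\beta^2\le C\theta e^{-\beta k_j}=o(e^{-\beta h_j}).$$
The block $(E',E)$ has weight $e^{-\beta h_j}$ in $\|\cdot\|_\beta^2$. Consequently
$$P_{E'}\,e^{\theta L_\beta}\big(e^{\beta h_j}\Gamma X_j\big)\,P_E=P_{E'}\big(e^{\theta\mathcal G}X_j\big)P_E\longrightarrow\zeta Z_j .$$

On the other hand, $e^{\beta h_j}\Gamma X_j\to Z_j$. So $P_{E'}(TZ_j)P_E=\zeta Z_j$. Since $T$ is a channel, $\|TZ_j\|_1\le\|Z_j\|_1$. Lemma A.2 then gives $TZ_j=\zeta Z_j$, and hence $Z_j\in\mathcal F_p$. ∎

### 6.4 Proof of Theorem 2.1

*(a)* By Section 6.2, we have $\operatorname{Tr}(P_0\rho_t)\to1$ for all initial states if and only if $\mathcal F_p\subset P_0\mathcal M_NP_0$. The block $Z_j$ lies in $P_0\mathcal M_NP_0$ exactly when $h_j=0$.

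By Section 6.3, the condition is therefore that $\int_0^\infty e^{-m_j\beta(t)}dt=\infty$ for every $j$ with $h_j>0$. By Proposition 4.5, the largest of these exponents is $d$. The statement on faithful states follows from Corollary 2.4(b).

*(b)* The Gibbs state is stationary and tends to $P_0/\operatorname{Tr}P_0$. Since $r_2\asymp e^{-m\beta}$, the claim follows from Corollary 2.4(a). ∎

## A Appendix

The first lemma is known for $K=0$; see [5, Lemma X.1], where it is credited to Rouzé, Stilck França and Alhambra. We prove it with our conventions.

**Lemma A.1.** *If $\mathcal D$ is defined by (4.3), then $\Gamma^{-1}L_\beta\Gamma=-\mathcal D-i\mathcal J$.*

*Proof.* The map $\mathcal J$ commutes with $\Gamma$, so we may assume $K=0$. We treat one coupling $A$.

Put $\rho=\Gamma X$, $u=e^{-\beta\nu/2}$ and $u'=e^{-\beta\nu'/2}$. Then $\Gamma[A_\nu,X]=uA_\nu\rho-u^{-1}\rho A_\nu$, and (4.3) gives
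$$\Gamma\mathcal DX=\sum_{\nu,\nu'}\kappa_{\nu\nu'}\big[A_{\nu'}^\dagger,\ uA_\nu\rho-u^{-1}\rho A_\nu\big].$$
We have $A_\nu^\dagger=A_{-\nu}$, and $(\mathcal H_\alpha)$ gives $\kappa_{\nu\nu'}=\kappa_{-\nu',-\nu}$. Replacing $(\nu,\nu')$ by $(-\nu',-\nu)$ in the terms that contain $u^{-1}$, we obtain
$$\Gamma\mathcal DX=\sum_{\nu,\nu'}\kappa_{\nu\nu'}\big(uA_{\nu'}^\dagger A_\nu\rho+u'\rho A_{\nu'}^\dagger A_\nu-(u+u')A_\nu\rho A_{\nu'}^\dagger\big).$$
Since $\kappa_{\nu\nu'}=\alpha_{\nu\nu'}/(u+u')$, this equals $-L_\beta\rho$. ∎

**Lemma A.2.** *If $P$ and $P'$ are orthogonal projections and $\|Y\|_1\le\|PYP'\|_1$, then $Y=PYP'$.*

*Proof.* The square root is operator monotone, so $(YY^\dagger)^{1/2}-(YP'Y^\dagger)^{1/2}\ge0$. The trace of this matrix is $\|Y\|_1-\|YP'\|_1\le0$. Hence the matrix vanishes, and $Y=YP'$. The same argument applied to $Y^\dagger$ gives $Y=PY$. ∎
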